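\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\HV}{\mathcal H}
\newcommand{\UC}{\operatorname{UC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of stochastic homogenization in 1d]
{A short proof of stochastic homogenization\\ for nondegenerate viscous HJ equations in 1d}
\author{Claude}
\date{Autonomous unpublished manuscript}
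\subjclass[2020]{35B27, 35F21, 60G10}
\keywords{Viscous Hamilton--Jacobi equation, stochastic homogenization,
stationary ergodic environment, barrier}

\begin{abstract}
We give a short proof of a theorem of Davini and of Kosygina and Yilmaz:
one-dimensional viscous Hamilton--Jacobi equations with positive diffusion and a
superlinear, possibly nonconvex, Hamiltonian homogenize in every stationary
ergodic environment. The proof needs no description of the set of correctors.
It rests on one monotone limit of solutions of a scalar ODE and on Birkhoff's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the limit $\eps\to0^+$ in the viscous Hamilton--Jacobi (HJ) equation
\begin{equation}\label{EHJ}
\partial_tu^\eps=\eps\,a(x/\eps,\omega)\,\partial^2_{xx}u^\eps
+H(x/\eps,\partial_xu^\eps,\omega)
\qquad\text{in }(0,+\infty)\times\R.
\tag{EHJ$_\eps$}
\end{equation}
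The coefficients are stationary and ergodic, $0<a\le1$, and $H$ is superlinear
but not necessarily convex in the momentum. Davini \cite{Dav} and, independently,
Kosygina and Yilmaz \cite{KY} proved that \eqref{EHJ} homogenizes. We give a
simpler proof, with the hypotheses and conclusions of \cite[Theorem 2.2]{Dav};
see Theorem \ref{thm:main}.

Both existing proofs first describe the stationary solutions of the equation
$af'+H(x,f,\omega)=\lambda$ for all values of $\lambda$. They construct such
solutions by a measurable selection, use the fact that any two of them are
ordered, and prove that the set of their means is closed. They then show that the
two ends of each gap in this set carry the same $\lambda$. Finally, a bridge
between the two corresponding solutions handles the slopes inside the gap.

We bypass this description. We fix a slope $\theta$ and just two levels
$\lambda<\mu$, and prove that the solution with initial datum $\theta x$ grows in
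time either at rate at most $\mu$ or at rate at least $\lambda$. This already
forces the growth rate to exist. The new point is that one construction
(Lemma \ref{lem:lift}) either yields one of the two bounds, or raises the mean of
a stationary function by a fixed amount while keeping it below $\theta$. The
second outcome cannot be repeated forever. No measurable selection, ordering
lemma, compactness argument or gluing is needed, and slopes with and without a
corrector are treated alike.

Besides elementary ODE theory and Birkhoff's theorem, we use two general results
of \cite{DK17}: well-posedness with Lipschitz bounds, and the reduction of
homogenization to linear initial data. Both hold in every dimension, and both are
also used in \cite{Dav,KY}.

\subsection{Literature review}
For convex Hamiltonians, stochastic homogenization goes back to \cite{Sou,RT} for
first order equations and to \cite{LS,KRV} for viscous ones. Without convexity it
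can fail in dimension $d\ge2$, see \cite{Zil,FS,FFZ}. In dimension one, the first
order nonconvex case was settled in \cite{ATY,Gao}. Viscous nonconvex equations
were treated in \cite{DK17,KYZ,DK22,Y,DKY} under additional conditions on the
Hamiltonian or on the environment, and these conditions were removed in
\cite{Dav,KY}. Those two papers also show that correctors exist away from the flat
parts of the effective Hamiltonian, a fact we neither use nor reprove. Recently
Jin \cite{Jin} deduced the degenerate case $a\ge0$ from the theorem of
\cite{Dav,KY} by a stability estimate.

Several of our ingredients come from earlier work. The use of the ODE for the
derivative of a corrector is due to Yilmaz \cite{Y}. Comparison functions with
different slopes at $-\infty$ and $+\infty$ appear in \cite[Lemma 5.6]{DK22}. The
closest precedents of Lemma \ref{lem:lift} are \cite[Theorem 4.2]{Dav} and the
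bridging lemma of \cite{KY}. There, too, one starts on a stationary solution and
follows the ODE at a different level, but inside a gap that has been identified
beforehand. A quantitative separation of stationary solutions at different levels
is proved in \cite[Appendix A]{DKY}. Producing a stationary solution as a monotone
limit from the remote past is the classical scheme of Loynes \cite{Loy}, see also
\cite{Chu}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the assumptions, the theorem and the plan of the
proof. In Section \ref{sec:barriers} we define barriers and show that they control
growth rates. We construct them in Section \ref{sec:existence} and conclude in
Section \ref{sec:hom}. The two quoted results are stated in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and statement of the main result}
Let $\Omega$ be a Polish space with a Borel probability measure $\PP$, and let
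$\F$ be the completed Borel $\sigma$-algebra. Let $(\tau_x)_{x\in\R}$ be a jointly
measurable, ergodic group of measure preserving transformations of $\Omega$. A
jointly measurable function $f$ on $\R\times\Omega$ is \emph{stationary} if
$f(x+y,\omega)=f(x,\tau_y\omega)$ for all $x,y,\omega$. In that case we write
$\EE f$ for the expectation of $f(0,\cdot)$. For a locally integrable function $h$
on $\R$ and $x\ne0$, set
\[
\av{h}_x:=\frac1x\int_0^xh(s)\,ds .
\]
If $f$ is stationary and $\EE|f|<\infty$, Birkhoff's theorem says that, almost
surely, $\av{f(\cdot,\omega)}_x\to\EE f$ as $x\to\pm\infty$.

We assume that $a:\R\times\Omega\to[0,1]$ is stationary and that, for some $\kappa>0$,
\begin{itemize}
\item[(A1)] $a(\cdot,\omega)>0$ on $\R$ for almost every $\omega$;
\item[(A2)] $\sqrt{a(\cdot,\omega)}$ is $\kappa$-Lipschitz for every $\omega$.
\end{itemize}
We assume that $H:\R\times\R\times\Omega\to\R$ is such that $H(\cdot,p,\cdot)$ is
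stationary for each $p$, and that there are $\alpha_0,\alpha_1>0$ and $\gamma>1$
for which, for all $x,y,p,q,\omega$,
\begin{itemize}
\item[(H1)] $\alpha_0|p|^\gamma-1/\alpha_0\le H(x,p,\omega)\le\alpha_1(|p|^\gamma+1)$;
\item[(H2)] $|H(x,p,\omega)-H(x,q,\omega)|\le\alpha_1(|p|+|q|+1)^{\gamma-1}|p-q|$;
\item[(H3)] $|H(x,p,\omega)-H(y,p,\omega)|\le\alpha_1(|p|^\gamma+1)|x-y|$.
\end{itemize}
Solutions of evolution equations are uniformly continuous viscosity solutions.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A2)} and {\rm(H1)--(H3)}. There are a locally Lipschitz,
superlinear function $\HV:\R\to\R$ and a set $\hat\Omega$ of probability $1$ with
the following property. For every $\omega\in\hat\Omega$ and every $g\in\UC(\R)$,
the solution $u^\eps(\cdot,\cdot,\omega)$ of \eqref{EHJ} with initial datum $g$
converges, locally uniformly in $[0,+\infty)\times\R$ as $\eps\to0^+$, to the
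unique solution $\bar u$ of
\[
\partial_t\bar u=\HV(\partial_x\bar u)\quad\text{in }(0,+\infty)\times\R,
\qquad \bar u(0,\cdot)=g .
\]
\end{theorem}

\subsection{Description of the proof strategy}
Let $u_\theta(t,x,\omega)$ be the solution of \eqref{EHJ} with $\eps=1$ and
initial datum $\theta x$, and put
\[
\HV^L(\theta,\omega):=\liminf_{t\to+\infty}\frac{u_\theta(t,0,\omega)}t,
\qquad
\HV^U(\theta,\omega):=\limsup_{t\to+\infty}\frac{u_\theta(t,0,\omega)}t .
\]
By Theorem \ref{thm:linear}, the task is to show that these two quantities agree
almost surely with a deterministic number $\HV(\theta)$, and to check the
regularity and growth of $\HV$. We obtain the equality from the following
alternative:
\begin{equation}\label{eq:alt}
\text{if }\lambda<\mu,\text{ then}\qquad
\HV^U(\theta,\cdot)\le\mu\ \text{ a.s.}\qquad\text{or}\qquad
\HV^L(\theta,\cdot)\ge\lambda\ \text{ a.s.}
\end{equation}

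The idea is visible when $H=H(p)$. Start at a point far to the left of $\theta$,
where $H\ge\mu$. Move to the right until $H$ has dropped to $\lambda$, then until
it has risen to $\mu$, and so on. Since $H$ is locally Lipschitz, each move has a
definite length, so some move passes $\theta$. If that move is a rise, then
$H(\theta)\le\mu$; if it is a drop, then $H(\theta)\ge\lambda$. In a random
environment, points are replaced by stationary functions and positions by their
means. A rise is obtained by solving the ODE at level $\mu$ forward from
$-\infty$, and a drop by solving it at level $\lambda$ backward from $+\infty$.

\section{Comparison with barriers}\label{sec:barriers}

Fix $r>0$. By Theorem \ref{thm:wp} there is $K\ge r$ such that
$u_\theta(\cdot,\cdot,\omega)$ is $K$-Lipschitz for all $|\theta|\le r$ and all
$\omega$. Let $\pi$ be the nearest point projection of $\R$ onto $[-K,K]$ and set
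\[
G(x,p,\omega):=H(x,\pi(p),\omega)+|p-\pi(p)| .
\]
Then $G$ is stationary, is continuous in $(x,p)$, and equals $H$ for $|p|\le K$.
By (H2) and (H1) there is $L>0$ such that, for all $x,p,q,\omega$,
\begin{gather}
|G(x,p,\omega)-G(x,q,\omega)|\le L|p-q|,\label{eq:lip}\\
G(x,p,\omega)\ge|p|-K-1/\alpha_0 .\label{eq:coer}
\end{gather}
We often omit $\omega$ from the notation.

\begin{definition}
Fix $\omega$. A function $h\in C^1(\R)$ is an \emph{upper barrier} for
$(\theta,\mu)$ if
\[
ah'+G(x,h)\le\mu\ \text{ in }\R
\qquad\text{and}\qquad
\limsup_{x\to-\infty}\,\av h_x\le\theta\le\liminf_{x\to+\infty}\,\av h_x .
\]
It is a \emph{lower barrier} for $(\theta,\lambda)$ if
\[
ah'+G(x,h)\ge\lambda\ \text{ in }\R
\qquad\text{and}\qquad
\limsup_{x\to+\infty}\,\av h_x\le\theta\le\liminf_{x\to-\infty}\,\av h_x .
\]
\end{definition}

Barriers are not required to be bounded.

\begin{prop}\label{prop:comp}
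Let $|\theta|\le r$ and $\omega\in\Omega$. If there is an upper barrier for
$(\theta,\mu)$, then $\HV^U(\theta,\omega)\le\mu$. If there is a lower barrier for
$(\theta,\lambda)$, then $\HV^L(\theta,\omega)\ge\lambda$.
\end{prop}

\begin{proof}
Let $h$ be an upper barrier. For $\eta>0$ put
\[
w(x):=\int_0^xh(s)\,ds+\eta\sqrt{1+x^2},\qquad c:=\mu+(1+L)\eta .
\]
Then $w\in C^2(\R)$, and $aw''+G(x,w')\le c$ by \eqref{eq:lip} and $0\le a\le1$.
The condition on the averages of $h$ gives $w(x)-\theta x\to+\infty$ as
$|x|\to\infty$. In particular $M:=\sup_x(\theta x-w(x))$ is finite.

Let $\beta>0$. Since $u_\theta(t,x)\le\theta x+Kt$, the function
\[
\Psi(t,x):=u_\theta(t,x)-w(x)-ct-\beta t^2
\]
attains its maximum over $[0,+\infty)\times\R$ at some point $(t_0,x_0)$. We have
$|w'(x_0)|\le K$ because $u_\theta(t_0,\cdot)$ is $K$-Lipschitz, so $H$ and $G$
agree at $(x_0,w'(x_0))$. If $t_0>0$, the definition of viscosity subsolution gives
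\[
c+2\beta t_0\le a(x_0)w''(x_0)+G(x_0,w'(x_0))\le c,
\]
which is absurd. Hence $t_0=0$ and $\Psi\le M$ everywhere. Letting $\beta\to0$ we
find $u_\theta(t,0)\le M+w(0)+ct$ for all $t\ge0$. Thus
$\HV^U(\theta,\omega)\le c$, and we let $\eta\to0$.

For a lower barrier, take $w(x):=\int_0^xh-\eta\sqrt{1+x^2}$ and
$c:=\lambda-(1+L)\eta$, and argue in the same way at a minimum point of
$u_\theta-w-ct+\beta t^2$.
\end{proof}

\section{Existence of barriers}\label{sec:existence}

In this section we fix $\theta\in\R$ and $\lambda<\mu$, and we set
\[
\delta:=\frac{\mu-\lambda}{2L}.
\]
We call a stationary function $f:\R\times\Omega\to\R$ \emph{admissible} if
$f(\cdot,\omega)\in C^1(\R)$ almost surely, $\EE|f|<\infty$ and $\EE f\le\theta$.
The next lemma holds for every stationary $G$ that is continuous in $(x,p)$ and
satisfies \eqref{eq:lip}; it does not use \eqref{eq:coer}.

\begin{lemma}\label{lem:lift}
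Let $f$ be admissible.
\begin{itemize}
\item[(i)] Suppose that $af'+G(x,f)\le\lambda$ in $\R$ a.s. Then either there is
a.s.\ an upper barrier for $(\theta,\mu)$, or there is an admissible $g$ with
$ag'+G(x,g)=\mu$ in $\R$ a.s.\ and $\EE g\ge\EE f+\delta$.
\item[(ii)] Suppose that $af'+G(x,f)\ge\mu$ in $\R$ a.s. Then either there is
a.s.\ a lower barrier for $(\theta,\lambda)$, or there is an admissible $g$ with
$ag'+G(x,g)=\lambda$ in $\R$ a.s.\ and $\EE g\ge\EE f+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We work on the set of those $\omega$ for which $a(\cdot,\omega)>0$ and
$f(\cdot,\omega)$ is a $C^1$ function satisfying the assumed inequality on $\R$.
This set is shift invariant and has probability $1$; the functions constructed
below are set equal to $0$ outside it.

For $y\in\R$, let $h_y(\cdot,\omega)$ be the solution of
\begin{equation}\label{eq:ode}
ah'+G(x,h)=\mu\quad\text{in }\R
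\end{equation}
with $h_y(y)=f(y)$. The function $(\mu-G(x,p))/a(x)$ is continuous, and it is
globally Lipschitz in $p$, uniformly for $x$ in compact sets. Hence solutions of
\eqref{eq:ode} exist on all of $\R$, are determined by their value at any one
point, and depend continuously on that value. Picard iteration shows that
$h_y(x,\omega)$ is measurable in $(x,y,\omega)$, and uniqueness gives
\begin{equation}\label{eq:cov}
h_{y+z}(x+z,\omega)=h_y(x,\tau_z\omega).
\end{equation}

\smallskip
\noindent\emph{Step 1: separation from $f$.}
By \eqref{eq:lip}, the difference $d:=h_y-f$ satisfies
\[
ad'\ge\mu-\lambda-L|d|=L(2\delta-|d|).
\]
Since $0<a\le1$, it follows that $d'\ge L\delta$ wherever $|d|\le\delta$. So $d$
can cross the values $0$ and $\delta$ only upwards, and it passes from the first
to the second within a distance $1/L$. As $d(y)=0$, we get
\begin{equation}\label{eq:sep}
h_y<f\ \text{ on }(-\infty,y),\qquad
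h_y>f\ \text{ on }(y,+\infty),\qquad
h_y\ge f+\delta\ \text{ on }[y+1/L,+\infty).
\end{equation}

\smallskip
\noindent\emph{Step 2: the monotone limit.}
If $y<z$, then $h_y(z)>f(z)=h_z(z)$, and therefore $h_y>h_z$ on $\R$ by
uniqueness. We may thus define
\[
g(x,\omega):=\lim_{y\to-\infty}h_y(x,\omega)\in(-\infty,+\infty],
\qquad
g_n(x,\omega):=\min\{h_{x-n}(x,\omega),\,n\}\quad(n\in\N).
\]
These functions are stationary by \eqref{eq:cov}, and $g_n\uparrow g$. By
\eqref{eq:sep} we have $\min\{f,0\}\le g_n\le n$ and $g\ge f+\delta$. Hence
$\EE|g_n|<\infty$ and, by monotone convergence,
\[
\lim_{n\to\infty}\EE g_n=\EE g\ge\EE f+\delta .
\]

\smallskip
\noindent\emph{Step 3: the two cases.}
Suppose first that $\EE g\le\theta$. Then $g(0,\cdot)$ is integrable, hence a.s.\
finite. When $g(0,\omega)$ is finite, continuous dependence shows that
$g(\cdot,\omega)$ is the solution of \eqref{eq:ode} taking this value at $0$.
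Redefine $g$ as $0$ on the shift invariant null set of those $\omega$ for which
$g(\cdot,\omega)$ is not everywhere finite. Then $g$ is admissible and has the
required properties.

Suppose now that $\EE g>\theta$, and choose $n$ with $\EE g_n>\theta$. By
\eqref{eq:sep} and the monotonicity of $y\mapsto h_y$,
\[
h_0(x)\le f(x)\quad\text{for }x\le0,
\qquad\qquad
h_0(x)\ge h_{x-n}(x)\ge g_n(x)\quad\text{for }x\ge n .
\]
Birkhoff's theorem, applied to $f$ and to $g_n$, gives almost surely
\[
\limsup_{x\to-\infty}\,\av{h_0}_x\le\EE f\le\theta<\EE g_n
\le\liminf_{x\to+\infty}\,\av{h_0}_x .
\]
Thus $h_0$ is almost surely an upper barrier for $(\theta,\mu)$.

\smallskip
(ii) Reverse the direction of space by setting
\[
\check\tau_x:=\tau_{-x},\qquad \check a(x):=a(-x),\qquad
\check G(x,p):=-G(-x,p),\qquad \check f(x):=f(-x).
\]
These functions are stationary for $\check\tau$, and $\check G$ satisfies
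\eqref{eq:lip}. Moreover $\EE\check f=\EE f$ and
$\check a\check f'+\check G(x,\check f)\le-\mu$. Apply (i) with the levels
$-\mu<-\lambda$, which give the same $\delta$, and reflect back. A solution at
level $-\lambda$ becomes a solution at level $\lambda$ with the same mean. Since
$\av{h(-\,\cdot)}_x=\av h_{-x}$, an upper barrier for $(\theta,-\lambda)$ becomes a
lower barrier for $(\theta,\lambda)$.
\end{proof}

We return to the function $G$ of Section \ref{sec:barriers}.

\begin{theorem}\label{thm:alt}
For every $\theta\in\R$ and $\lambda<\mu$, at least one of the following holds:
\begin{itemize}
\item[(a)] for almost every $\omega$ there is an upper barrier for $(\theta,\mu)$;
\item[(b)] for almost every $\omega$ there is a lower barrier for $(\theta,\lambda)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the set of admissible functions that satisfy the hypothesis of
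(i) or that of (ii) in Lemma \ref{lem:lift}. By \eqref{eq:coer}, every
sufficiently negative constant belongs to $\mathcal A$. So
$m:=\sup_{f\in\mathcal A}\EE f$ is a real number, at most $\theta$. Apply the lemma
to some $f\in\mathcal A$ with $\EE f>m-\delta$. A function $g$ as in the lemma
would belong to $\mathcal A$ and satisfy $\EE g>m$, which is impossible. Hence the
lemma yields (a) or (b).
\end{proof}

\section{The homogenization result}\label{sec:hom}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\theta\in\R$ define
\[
\HV(\theta):=\inf\{\mu\in\R:\ \HV^U(\theta,\cdot)\le\mu\ \text{ a.s.}\}.
\]
Let $r>0$ be arbitrary, let $G$ and $L$ be as in Section \ref{sec:barriers}, and
let $|\theta|\le r$.

\smallskip
\noindent\emph{Growth.}
Since $G(x,\theta)=H(x,\theta)$, condition (H1) shows that the constant
$h\equiv\theta$ is an upper barrier for $(\theta,\alpha_1(|\theta|^\gamma+1))$ and
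a lower barrier for $(\theta,\alpha_0|\theta|^\gamma-1/\alpha_0)$. By Proposition
\ref{prop:comp},
\[
\alpha_0|\theta|^\gamma-1/\alpha_0\le\HV(\theta)\le\alpha_1(|\theta|^\gamma+1).
\]
So $\HV$ is finite and superlinear.

\smallskip
\noindent\emph{Convergence.}
Theorem \ref{thm:alt} and Proposition \ref{prop:comp} prove \eqref{eq:alt}. If
$\lambda<\mu<\HV(\theta)$, the first option in \eqref{eq:alt} is excluded by the
definition of $\HV(\theta)$, so $\HV^L(\theta,\cdot)\ge\lambda$ a.s. Letting
$\lambda\uparrow\HV(\theta)$ along a sequence gives
$\HV^L(\theta,\cdot)\ge\HV(\theta)$ a.s. On the other hand
$\HV^U(\theta,\cdot)\le\HV(\theta)$ a.s., again by definition. Therefore
\begin{equation}\label{eq:limit}
\lim_{t\to+\infty}\frac{u_\theta(t,0,\omega)}t=\HV(\theta)\qquad\text{almost surely.}
\end{equation}

\smallskip
\noindent\emph{Lipschitz continuity.}
Let $|\theta'|\le r$ and $\HV(\theta)<\lambda<\mu$. By \eqref{eq:limit} and
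Proposition \ref{prop:comp}, option (b) of Theorem \ref{thm:alt} fails. So there
is a.s.\ an upper barrier $h$ for $(\theta,\mu)$. By \eqref{eq:lip}, the function
$h+\theta'-\theta$ is an upper barrier for $(\theta',\mu+L|\theta'-\theta|)$,
whence $\HV(\theta')\le\mu+L|\theta'-\theta|$. Letting $\mu\downarrow\HV(\theta)$
and exchanging $\theta$ and $\theta'$, we see that $\HV$ is $L$-Lipschitz on
$[-r,r]$.

\smallskip
Since $r$ is arbitrary, $\HV$ is locally Lipschitz and superlinear, and
\eqref{eq:limit} holds for every $\theta\in\R$. Theorem \ref{thm:linear} completes
the proof.
\end{proof}

\appendix
\section{PDE results}\label{app}

We state the two results taken from the literature. Both assume (A2) and
(H1)--(H3), but not (A1). The paper \cite{DK17} writes the equation as
$\partial_tv-a\,\partial^2_{xx}v+\tilde H(x,\partial_xv)=0$. One passes to that
form by setting $v=-u$ and $\tilde H(x,p)=H(x,-p)$, which preserves the assumptions.

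The first result is \cite[Theorem 2.8 and Remark 2.9]{DK17}, which rests on
\cite[Theorem 3.2]{D19} and on the estimates of \cite{AT}.

\begin{theorem}\label{thm:wp}
For every $\eps>0$, $\omega\in\Omega$ and $g\in\UC(\R)$, equation \eqref{EHJ} has a
unique viscosity solution in $\UC([0,+\infty)\times\R)$ with initial datum $g$. For
every $r>0$ there is a constant $K$, depending only on
$r,\kappa,\alpha_0,\alpha_1,\gamma$, such that $u_\theta(\cdot,\cdot,\omega)$ is
$K$-Lipschitz in $[0,+\infty)\times\R$ for all $|\theta|\le r$ and $\omega\in\Omega$.
\end{theorem}

The second is \cite[Lemma 4.1 and Theorem 3.1]{DK17}, whose well-posedness and
Lipschitz hypotheses hold under our assumptions by the results just quoted.

\begin{theorem}\label{thm:linear}
Let $\HV:\R\to\R$ be continuous and coercive. Suppose that, for each
$\theta\in\R$, we have $u_\theta(t,0,\omega)/t\to\HV(\theta)$ almost surely as
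$t\to+\infty$. Then there is a set $\hat\Omega$ of probability $1$ such that, for
all $\omega\in\hat\Omega$ and $g\in\UC(\R)$, the solution of \eqref{EHJ} with
initial datum $g$ converges, locally uniformly in $[0,+\infty)\times\R$ as
$\eps\to0^+$, to the unique uniformly continuous viscosity solution of
$\partial_t\bar u=\HV(\partial_x\bar u)$ with initial datum $g$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AT} S.~N. Armstrong and H.~V. Tran,
\emph{Viscosity solutions of general viscous Hamilton--Jacobi equations},
Math. Ann. 361 (2015), 647--687.

\bibitem{ATY} S.~N. Armstrong, H.~V. Tran and Y.~Yu,
\emph{Stochastic homogenization of nonconvex Hamilton--Jacobi equations in one space dimension},
J. Differential Equations 261 (2016), 2702--2737.

\bibitem{Chu} I.~Chueshov,
\emph{Monotone Random Systems: Theory and Applications},
Lecture Notes in Math. 1779, Springer, 2002.

\bibitem{D19} A.~Davini,
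\emph{Existence and uniqueness of solutions to parabolic equations with superlinear Hamiltonians},
Commun. Contemp. Math. 21 (2019), 1750098.

\bibitem{Dav} A.~Davini,
\emph{Stochastic homogenization of nondegenerate viscous HJ equations in 1d},
arXiv:2306.12145, version dated February 26, 2024.

\bibitem{DK17} A.~Davini and E.~Kosygina,
\emph{Homogenization of viscous and non-viscous HJ equations: a remark and an application},
Calc. Var. Partial Differential Equations 56 (2017), Art. 95.

\bibitem{DK22} A.~Davini and E.~Kosygina,
\emph{Stochastic homogenization of a class of nonconvex viscous HJ equations in one space dimension},
J. Differential Equations 333 (2022), 231--267.

\bibitem{DKY} A.~Davini, E.~Kosygina and A.~Yilmaz,
\emph{Stochastic homogenization of nonconvex viscous Hamilton--Jacobi equations in one space dimension},
Comm. Partial Differential Equations 49 (2024), 698--734.

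\bibitem{FFZ} W.~M. Feldman, J.-B. Fermanian and B.~Ziliotto,
\emph{An example of failure of stochastic homogenization for viscous Hamilton--Jacobi equations without convexity},
J. Differential Equations 280 (2021), 464--476.

\bibitem{FS} W.~M. Feldman and P.~E. Souganidis,
\emph{Homogenization and non-homogenization of certain non-convex Hamilton--Jacobi equations},
J. Math. Pures Appl. 108 (2017), 751--782.

\bibitem{Gao} H.~Gao,
\emph{Random homogenization of coercive Hamilton--Jacobi equations in 1d},
Calc. Var. Partial Differential Equations 55 (2016), Art. 30.

\bibitem{Jin} G.~Jin,
\emph{Adding viscosity can destroy stochastic homogenization of quasiconvex Hamilton--Jacobi equations},
arXiv:2612.01450 (2026).

\bibitem{KRV} E.~Kosygina, F.~Rezakhanlou and S.~R.~S. Varadhan,
\emph{Stochastic homogenization of Hamilton--Jacobi--Bellman equations},
Comm. Pure Appl. Math. 59 (2006), 1489--1521.

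\bibitem{KY} E.~Kosygina and A.~Yilmaz,
\emph{Homogenization of nonconvex viscous Hamilton--Jacobi equations in stationary ergodic media in one dimension},
Nonlinearity 38 (2025), 075017.

\bibitem{KYZ} E.~Kosygina, A.~Yilmaz and O.~Zeitouni,
\emph{Homogenization of a class of one-dimensional nonconvex viscous Hamilton--Jacobi equations with random potential},
Comm. Partial Differential Equations 45 (2020), 32--56.

\bibitem{LS} P.-L. Lions and P.~E. Souganidis,
\emph{Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media},
Comm. Partial Differential Equations 30 (2005), 335--375.

\bibitem{Loy} R.~M. Loynes,
\emph{The stability of a queue with non-independent inter-arrival and service times},
Proc. Cambridge Philos. Soc. 58 (1962), 497--520.

\bibitem{RT} F.~Rezakhanlou and J.~E. Tarver,
\emph{Homogenization for stochastic Hamilton--Jacobi equations},
Arch. Ration. Mech. Anal. 151 (2000), 277--309.

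\bibitem{Sou} P.~E. Souganidis,
\emph{Stochastic homogenization of Hamilton--Jacobi equations and some applications},
Asymptot. Anal. 20 (1999), 1--11.

\bibitem{Y} A.~Yilmaz,
\emph{Stochastic homogenization of a class of quasiconvex viscous Hamilton--Jacobi equations in one space dimension},
J. Differential Equations 300 (2021), 660--691.

\bibitem{Zil} B.~Ziliotto,
\emph{Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample},
Comm. Pure Appl. Math. 70 (2017), 1798--1809.

\end{thebibliography}
\end{document}
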